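\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\pn}[1]{\|#1\|_{\otimes}}
\begin{document}

\begin{center}
{\Large\bf AN EXACT LOCAL HIDDEN VARIABLES MODEL FOR PARAMETRIC DOWN CONVERSION, AND THE LEAST INTENSITY THAT ANY SUCH MODEL REQUIRES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

Casado, Marshall, Risco-Delgado and Santos proposed a local model of down conversion that approximates quantum optics for strong enough signals and low enough efficiency. We construct an exact model, and we determine up to constant factors the domain in which any model is possible. The source is entangled in $d$ modes, and each beam passes through arbitrary passive linear optics to one counter. Multiple pairs are included, and dark counts are allowed but not needed. If $\varepsilon$ is the ratio of accidental to true coincidences, the critical heralding efficiency is of order $1$ for $d\le3$, of order $1/\log(e/\varepsilon)$ for $d=4$, and of order $\varepsilon^{(d-4)/2}$ for $d\ge5$. A minimal intensity is therefore unnecessary up to three modes and unavoidable from four modes on. With three counters per beam, even the ordinary polarization source violates a Bell inequality at any given positive efficiency if it is pumped weakly enough.

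\medskip\noindent PACS number(s): 03.65.Ud, 42.50.Ar, 42.65.Lm

\section{Introduction}

This article determines how bright a parametric down conversion (PDC) source must be, at a given efficiency, for its counts to admit a local hidden variables (LHV) model. We first recall where the question comes from and what is known about it.

Casado, Marshall, Risco-Delgado and Santos \cite{CMRS} took the Wigner amplitudes of the field as hidden variables and supplied a threshold rule for the counters. Their model has three limitations. It agrees with quantum optics only approximately, it predicts a dark rate of its own, and it needs the signal to exceed a minimal intensity. The loophole-free tests of 2015 \cite{tests} excluded it as a description of nature. The question of which lossy experiments have a local explanation remains, since those experiments cannot certify anything in a device-independent way.

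For a single pair of qubits in the singlet state, exact models at low efficiency are well known \cite{Pearle}. Other models work at an efficiency that decreases with the number of settings \cite{MP}. In the opposite direction, Eberhard \cite{Eberhard} obtained violations at efficiencies above $2/3$, and Massar \cite{Massar} at efficiencies exponentially small in a growing dimension. For the full Gaussian state of PDC there are phase-space criteria of classicality \cite{RRC,JB}. These are sufficient conditions, and in their applications to photon counting the counters are made noisy.

The closest work is that of de Gois, Santos and Vieira \cite{GSV}. They proved that finite classical communication can simulate a noiseless qutrit exactly, but not a noiseless ququart. Castellano, Sekatski and Brunner \cite{CSB} extended the impossibility to a finite expected alphabet. The special role of dimension four is the discovery of Ref.~\cite{GSV}, where a noise-tolerant version is proposed as a next step. These impossibility theorems rest on coincidences that vanish exactly for orthogonal settings. In PDC this never happens, because multiple pairs produce accidental coincidences at every pump power. A power law in the noise has been obtained for a different task, the classical transmission of quantum states \cite{SBT}.

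We obtain the quantitative law for PDC, with matching bounds in every fixed dimension. One half is an exact model for the complete Gaussian state. The other is a pair of noise-tolerant Bell inequalities, which show that no model can do better by more than a constant factor.

\section{The counting probabilities and the local hidden variables}

Let $A$ and $B$ be the settings in the two beams. An experiment with one counter per beam is described by the probabilities $p_1$, $p_2$ and $p_{12}$ of single and joint counts in a time window. No window is discarded. As in Ref.~\cite{CMRS}, an LHV model consists of a random variable $\lambda$ and responses $P_1(\lambda,A),P_2(\lambda,B)\in[0,1]$ with
\begin{equation}\label{lhv}
p_1=\langle P_1\rangle,\qquad p_2=\langle P_2\rangle,\qquad p_{12}=\langle P_1P_2\rangle .
\end{equation}

We consider the following experiments. The source emits $d\ge2$ two-mode squeezed vacua, with mean photon numbers $N_1,\dots,N_d$ between $N/R$ and $N$. In each window it emits $M\ge1$ independent copies of this state, which stand for unresolved temporal modes. We put $\mu=MN$. Each beam crosses an arbitrary passive linear device, possibly absorbing, that acts in the same way on all copies. The output falls on an on/off counter of overall efficiency $\eta>0$, whose dark counts are Poissonian with mean $\nu\ge0$. Define
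\begin{equation}\label{par}
p=\eta\mu+\nu,\qquad s=\eta^2\mu,\qquad h=\frac sp,\qquad \varepsilon=\frac{p^2}{s}.
\end{equation}
Here $p$ is the scale of the single counts and $s$ that of the true coincidences. Thus $h$ is the heralding efficiency and $\varepsilon$ the ratio of accidental to true coincidences. Without dark counts, $h=\eta$ and $\varepsilon=\mu$.

We assume $\varepsilon\le1$. Then $N\le\mu\le\varepsilon$ and $h\le1$, while $p=h\varepsilon$ and $s=h^2\varepsilon$. Finally let
\begin{equation}\label{theta}
\theta_d(\varepsilon)=\begin{cases}1,&d=2,3,\\ 1/\log(e/\varepsilon),&d=4,\\ \varepsilon^{(d-4)/2},&d\ge5.\end{cases}
\end{equation}

\medskip\noindent{\bf Theorem.} {\em There are constants $c,C>0$, depending only on $d$ and $R$, with the following properties.

(a) If $h\le c\,\theta_d(\varepsilon)$, one LHV model reproduces exactly the quantum values of $p_1$, $p_2$ and $p_{12}$ for all settings.

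(b) If $h>C\,\theta_d(\varepsilon)$, there are finitely many settings whose quantum probabilities admit no LHV model.}

\medskip
Part (b) has content only for $d\ge4$. We write $X\lesssim Y$ when $X$ is at most $Y$ times a constant depending only on $d$ and $R$, and $X\asymp Y$ when this holds in both directions.

Section 3 gives the quantum predictions and section 4 defines the model. Its main ingredient is constructed in section 5. Section 6 checks the probabilities, which proves (a). Section 7 proves (b) from two inequalities that are derived in the Appendix, and section 8 discusses the consequences.

\section{Wigner formulation of PDC: propagation and detection}

Consider one of the $M$ copies, with amplitudes $\alpha,\beta\in\C^d$ in the two beams. In the Wigner representation \cite{Weedbrook} the vector $(\alpha,\beta^*)$ is a circular complex Gaussian of covariance $\frac12+\Sigma$, where
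\[
\Sigma=\begin{pmatrix}\mathcal N&\mathcal C\\ \mathcal C&\mathcal N\end{pmatrix},\qquad
\mathcal N=\operatorname{diag}(N_j),\qquad \mathcal C=\sqrt{\mathcal N(1+\mathcal N)} .
\]
The devices and the losses replace $\Sigma$ by $\Sigma'=\eta L\Sigma L^\dagger$, with $L=L_1\oplus L_2$ and $L_i$ contractions. The overlap with the vacuum Wigner function gives the probability $1/\det(1+\Sigma')$ that no photon is registered. A setting is therefore specified by a matrix $A=L_1^\dagger L_1$ or $B=L_2^\dagger L_2$ between $0$ and $1$. The probabilities of no count are
\begin{equation}\label{q}
q_1=e^{-\nu}\det(1+\eta A\mathcal N)^{-M},\qquad
q_{12}=e^{-2\nu}\det\bigl(1+\eta(A\oplus B)\Sigma\bigr)^{-M},
\end{equation}
and similarly for $q_2$.

Put $K=(\mathcal C/\sqrt N)^{1/2}$ and
\[
\hat A=K(1+\eta A\mathcal N)^{-1}AK,\qquad a=\tr\hat A,
\]
and define $\hat B$ and $b$ in the same way. The matrix
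\[
(1+\eta A\mathcal N)^{-1}A=A^{1/2}(1+\eta A^{1/2}\mathcal NA^{1/2})^{-1}A^{1/2}
\]
lies between $A/2$ and $A$, and $1/R\le K^4\le2$. Hence $\hat A\ge0$, $a\asymp\tr A$ and $a\le2d$. Taking a Schur complement in Eq.~(\ref{q}) gives $q_{12}=q_1q_2e^D$, that is,
\begin{equation}\label{p12}
p_{12}=p_1p_2+q_1q_2(e^D-1),\qquad D=-M\log\det\Bigl(1-\frac sM\hat A\hat B\Bigr).
\end{equation}
Since $x/2\le\log(1+x)\le x$ on $[0,1]$, we have $-\log q_1\asymp\nu+\eta\mu a$. Therefore
\begin{equation}\label{singles}
pa\lesssim p_1\lesssim p,\qquad q_1\asymp1,
\end{equation}
and likewise in the second beam. These formulas contain all orders of pair emission.

\section{The detection model}

Two tools are needed. For a function $E$ of both settings, let $\pn E$ be the infimum of $\sum_jc_j$ over all expansions
\[
E(A,B)=\sum_jc_j\,\alpha_j(A)\beta_j(B),\qquad c_j\ge0,\quad|\alpha_j|,|\beta_j|\le1,
\]
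where the functions may be complex. This norm is countably subadditive and submultiplicative.

The first tool is a {\em splitting rule}. If $E$ is real and $\pn E<1/2$, there are random local functions $f,g\in[0,1]$ with
\begin{equation}\label{split}
\langle f\rangle=\langle g\rangle=\tfrac12,\qquad\langle fg\rangle=\tfrac14(1+E).
\end{equation}
Indeed, taking real parts gives an expansion in real functions with $\sum c_j<1$. Add a term with $\alpha=\beta=0$ to make the sum equal to $1$. Draw $j$ with probability $c_j$, draw a fair sign $\sigma$, and take $f=(1+\sigma\alpha_j)/2$ and $g=(1+\sigma\beta_j)/2$.

The second tool is proved in section 5. For unit vectors $x,y\in\C^d$ write $t(x,y)=|\langle x|y\rangle|^2$.

\medskip\noindent{\bf Lemma.} {\em For $0<\delta\le1$ there are a finite measure $\rho$ and functions $f,g$ with values in $[0,1]$ such that, for all $x$ and $y$,}
\begin{equation}\label{dec}
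t(x,y)+\delta=\int f(\xi,x)g(\xi,y)\,d\rho(\xi),\qquad
\int f\,d\rho,\ \int g\,d\rho\lesssim\frac1{\theta_d(\delta)} .
\end{equation}

The total mass of $\rho$ is very large, so $\xi$ cannot simply serve as the hidden variable. Instead we let a Poisson number of points $\xi$ act in each window. The spurious coincidences that this creates will be paid for by the accidental term $p_1p_2$ of Eq.~(\ref{p12}).

A counter with $A=0$ or $B=0$ just fires independently at its dark rate, so we assume $a,b>0$. The model is as follows.

\begin{enumerate}
\item Let $\delta=\gamma\varepsilon$, where $\gamma\le1$ is a constant to be fixed in section 6. Define the local quantities $q_i'=1-p_i/2$ and $\omega_i=q_i/q_i'\le1$. Diagonalize $\hat A=\sum_ja_j|x_j\rangle\langle x_j|$ and, with $f$ and $\rho$ from the Lemma, put
\[
f_A(\xi)=\frac{\omega_1}{2d}\sum_ja_jf(\xi,x_j),\qquad\rho'=8d^2s\,\rho,\qquad n_A=\int f_A\,d\rho' .
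\]
Define $g_B$ and $n_B$ in the same way. Then $f_A,g_B\in[0,1]$ and
\begin{equation}\label{F}
F\equiv\int f_Ag_B\,d\rho'=2s\,\omega_1\omega_2\bigl[\tr(\hat A\hat B)+\delta ab\bigr].
\end{equation}

\item With probability $1/2$ the hidden variable is a Poisson process $\{\xi_l\}$ of intensity $\rho'$. The responses are
\begin{equation}\label{br1}
P_1=1-q_1'e^{n_A}\prod_l\bigl(1-f_A(\xi_l)\bigr),\qquad
P_2=1-q_2'e^{n_B}\prod_l\bigl(1-g_B(\xi_l)\bigr).
\end{equation}

\item With probability $1/4$ the splitting rule is applied to the function $E$ defined by
\begin{equation}\label{E}
p_1p_2(1+E)=p_{12}-\tfrac18p_1p_2-\tfrac12q_1'q_2'(e^F-1).
\end{equation}
The responses are $P_1=4p_1f$ and $P_2=4p_2g$, with $f,g$ as in Eq.~(\ref{split}).

\item With probability $1/8$ the responses are $P_1=2p_1$ and $P_2=0$. With probability $1/8$ they are $P_1=0$ and $P_2=2p_2$.
\end{enumerate}
Each response depends only on the local setting, and the distribution of the hidden variable depends on neither setting.

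\section{Calculation of the measure $\rho$}

For $d\le3$ noiseless decompositions like (\ref{dec}) are known \cite{Pearle,GSV}. We treat all $d$ by successive refinement of the settings, an idea also used in Refs.~\cite{MBCC,CSB}. The exponent $d-4$ results from refining one coordinate of each vector twice as fast as the others.

\medskip\noindent{\em i) Coordinates.} Divide the unit sphere into finitely many cells of diameter at most $1/5$. It suffices to treat one pair of cells, extending $f$ and $g$ by zero and adding the resulting measures.

Pick a vector in each cell, and adjust phases so that their product is real and nonnegative. In a plane containing both, take two orthogonal axes at $45^\circ$ from their bisector and complete them to a basis. The first vector then has $|x_1|\ge1/\sqrt2$ and the second has $|y_2|\ge1/\sqrt2$. So $|x_1|,|y_2|\ge1/2$ throughout the cells.

With $m=d-2$ write
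\begin{equation}\label{chart}
x^*=x_1^*\,(1,z,u),\qquad y=y_2\,(w,1,v),\qquad\zeta=z+w+u\cdot v .
\end{equation}
Here $z,w\in\C$ and $u,v\in\C^m$ are bounded, and $u\cdot v=\sum u_iv_i$. We have
\[
t+\delta=|x_1|^2|y_2|^2(|\zeta|^2+\delta)+\delta(1-|x_1|^2)+\delta|x_1|^2(1-|y_2|^2).
\]
The last two terms are already products of weight $\delta$. It remains to decompose $|\zeta|^2+\delta$.

\medskip\noindent{\em ii) Refinement.} For $k=0,1,\dots$ let $r_k=4^{-k}$. Let $u^{(k)}$ and $v^{(k)}$ be the centers of the dyadic cubes of side $2^{-k}$ containing $u$ and $v$. Put
\[
Z_k=z+u\cdot v^{(k)},\qquad W_k=w+u^{(k)}\cdot(v-v^{(k)}),
\]
so that
\begin{equation}\label{ZW}
\zeta=Z_k+W_k+(u-u^{(k)})\cdot(v-v^{(k)}).
\end{equation}
For each $k$ take a square grid of side $r_k$ in $\C$, shifted uniformly at random and independently of the other grids. Let $Z_k'$ and $W_k'$ be the centers of the squares containing $Z_k$ and $W_k$. Put $\zeta_k=Z_k'+W_k'$ and $H_k=|\zeta_k|^2+\delta$.

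We call the list $(u^{(j)},v^{(j)},Z_j',W_j')_{j\le k}$ the {\em record} at level $k$. Prescribing a record imposes separate conditions on $x$ and on $y$, so it defines a product set. On this set Eq.~(\ref{ZW}) gives
\begin{equation}\label{err}
\pn{\zeta-\zeta_k}\le(\sqrt2+m/2)\,r_k\le d\,r_k .
\end{equation}

Stop at the first $k$ with $H_k\ge(10dr_k)^2$. This happens at the latest at the first level $k_*$ with $10dr_{k_*}\le\sqrt\delta$, and $r_{k_*}\asymp\sqrt\delta$. For fixed grids, the final records partition the pairs $(x,y)$ into finitely many product sets.

At a final level $k$ we have $H_k\lesssim r_k^2$, and hence $|\zeta|\lesssim r_k$. For $k=0$ this holds because the coordinates are bounded. For $k\ge1$ it follows from Eq.~(\ref{err}) and the failure to stop at level $k-1$.

By Eq.~(\ref{err}), on a final set $|\zeta|^2+\delta=H_k(1+E)$ with $\pn E\le\frac2{10}+\frac1{100}$. The splitting rule represents this function with a measure of mass $4H_k\lesssim r_k^2$ and with functions $f,g$ supported on the two factors of the set. Summing over the final records and averaging over the grids gives the required identity, with $\rho$ finite.

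\medskip\noindent{\em iii) The marginals.} Fix $x$. We count the final records of level $k$ whose product set contains a pair $(x,y)$. Such a record is determined by $x$, $v^{(k)}$ and $W_0',\dots,W_k'$. There are $\lesssim r_k^{-m}$ choices of $v^{(k)}$.

For each choice, $y$ lies in the set where $v$ belongs to that cube and $|\zeta|\lesssim r_k$. This set does not depend on the grids. On it $Z_j$ is constant for every $j\le k$. By Eq.~(\ref{ZW}), $W_j$ then ranges over a set of diameter
\[
\lesssim r_k+2^{-j-k}\lesssim2^{j-k}r_j .
\]
A set of diameter $\ell r_j$ meets on average at most $(1+\ell)^2$ squares of the $j$th grid. The grids are independent, so the mean number of lists $W_0',\dots,W_k'$ is at most $\prod_{j\le k}(1+\mathrm{const}\cdot2^{j-k})^2\lesssim1$. Therefore
\[
\int f\,d\rho\lesssim\sum_{k=0}^{k_*}r_k^{2-m}=\sum_{k=0}^{k_*}r_k^{4-d}\lesssim\frac1{\theta_d(\delta)} .
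\]
The same count applies to fixed $y$, with $(u,Z_j)$ in place of $(v,W_j)$. This proves the Lemma.

\section{The single and joint detection probabilities}

We first show that the model is well defined when $h\le c\,\theta_d(\varepsilon)$. For small $c$ both $s$ and $p$ are small, and
\[
D=\sum_{n\ge1}\frac{s^n}{nM^{n-1}}\tr\bigl[(\hat A\hat B)^n\bigr].
\]
The $n$th trace is a sum of $d^{2n}$ products, each of $n$ entries of $\hat A$ and $n$ entries of $\hat B$. These entries are bounded by $a$ and $b$ respectively, and $a,b\le2d$. Hence
\[
\pn{D/ab},\ \pn D,\ \pn{F/ab},\ \pn F\lesssim s,\qquad
\pn{(D-s\tr\hat A\hat B)/ab}\lesssim s^2 .
\]
Substituting Eqs.~(\ref{p12}) and (\ref{F}) into Eq.~(\ref{E}), the terms $s\tr\hat A\hat B$ cancel and we find
\[
E=-\frac18+\frac{ab}{p_1p_2}\left[q_1q_2\,\frac{e^D-1-s\tr\hat A\hat B}{ab}-q_1q_2\,s\delta-\frac{q_1'q_2'}2\,\frac{e^F-1-F}{ab}\right].
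\]
The prefactor is a product of local functions and is $\lesssim p^{-2}$ by Eq.~(\ref{singles}). So
\[
\pn{E+\tfrac18}\lesssim\frac{s^2+s\delta}{p^2}=h^2+\gamma .
\]
We fix $\gamma$ so small that $\pn E<1/2$ for all small $h$. The splitting rule then applies.

With $\gamma$ fixed, $\theta_d(\delta)\asymp\theta_d(\varepsilon)$. Equations (\ref{dec}) and (\ref{singles}) give
\[
n_A\lesssim\frac{sa}{\theta_d(\varepsilon)}\lesssim\frac h{\theta_d(\varepsilon)}\,p_1 .
\]
For small $c$ this implies $n_A\le p_1/2\le-\log q_1'$, and similarly for $n_B$. The responses (\ref{br1}) therefore lie in $[0,1]$. So do the others, since $p_i\le1/4$ for small $c$.

Now we compute the averages. A Poisson process satisfies $\langle\prod_l(1-\phi(\xi_l))\rangle=\exp(-\int\phi\,d\rho')$. Applying this to $\phi=f_A$, $g_B$ and $f_A+g_B-f_Ag_B$, we obtain for the responses (\ref{br1})
\[
\langle P_i\rangle=\tfrac12p_i,\qquad\langle P_1P_2\rangle=\tfrac14p_1p_2+q_1'q_2'(e^F-1).
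\]
Adding the three contributions with their weights,
\begin{align*}
p_i^{\rm model}&=\tfrac14p_i+\tfrac12p_i+\tfrac14p_i=p_i,\\
p_{12}^{\rm model}&=\tfrac18p_1p_2+\tfrac12q_1'q_2'(e^F-1)+p_1p_2(1+E)=p_{12}.
\end{align*}
This proves part (a).

\section{The constraint on every local model}

Let $f,g\ge0$ be bounded measurable functions of compact support on $\C\times\C^m$. For $r\ge0$ define
\begin{equation}\label{J}
J_r(f,g)=\int f(z,u)\,g(r-z-u\cdot v,\,v)\,dz\,du\,dv ,
\end{equation}
with Lebesgue measure in every variable. This is the weight of the pairs with $\zeta=r$. Write $\|\cdot\|$ for the $L^2$ norm. In the Appendix we prove
\begin{align}
J_r&\le4m\,J_0+2(4\pi mr)^m\,\|f\|\,\|g\|&&(m\ge1),\label{bell1}\\
\int_0^\infty[J_r-4J_0]_+\frac{dr}{r^3}&\le96\pi^2\,\|f\|\,\|g\|&&(m=2).\label{bell2}
\end{align}
They bound the coincidences at nearly orthogonal settings by those at orthogonal settings and by the single counts. The same two kinds of settings are compared in Ref.~\cite{GSV}, for $J_0=0$ and $r\to0$. For the general relation between bounds of this ``corruption'' type and robust Bell inequalities, see Ref.~\cite{LLNRS}.

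\medskip\noindent{\bf Proposition.} {\em Let $d\ge4$, $s,p>0$, $\Gamma\ge1$ and $0<\varepsilon\le1$. Suppose that an experiment has settings labelled by the unit vectors $x,y\in\C^d$, and that}
\begin{equation}\label{hyp}
p_1,p_2\le\Gamma p,\qquad\Gamma^{-1}s\,t(x,y)\le p_{12}\le\Gamma s\,\bigl(t(x,y)+\varepsilon\bigr).
\end{equation}
{\em If every finite set of settings admits an LHV model, then $s/p\le C'\theta_d(\varepsilon)$, where $C'$ depends only on $d$ and $\Gamma$.}

\medskip
Taking $x=y$ and using $p_{12}\le p_1$ gives $s/p\le\Gamma^2$. It is therefore enough to prove the Proposition for small $\varepsilon$.

Use the coordinates (\ref{chart}), with $m=d-2$, on the regions
\[
X=\{|z|\le1,\ |u|\le1\},\qquad Y=\{|w|\le3,\ |v|\le1\}.
\]
If $0\le r\le1$ and $|z|,|u|,|v|\le1$, then $w=r-z-u\cdot v$ has modulus at most $3$, and $r^2/33\le t\le r^2$. Let $\Omega$ be the volume of this set of triples $(z,u,v)$.

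Suppose first that a jointly measurable model covers all the settings. Take for $f$ and $g$ the responses $P_1(\lambda,\cdot)$ and $P_2(\lambda,\cdot)$, restricted to $X$ and $Y$. Average over $\lambda$. Since $f^2\le f$ and $g^2\le g$, Eq.~(\ref{hyp}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{av}
\langle J_r\rangle\ge\frac{\Omega sr^2}{33\Gamma},\qquad\langle J_0\rangle\le\Omega\Gamma s\varepsilon,\qquad
\bigl\langle\|f\|\,\|g\|\bigr\rangle\le\Gamma p\sqrt{|X||Y|}.
\end{equation}
Put $r_0^2=264m\Gamma^2\varepsilon$. For $r_0\le r\le1$ it follows that
\[
\langle J_r-4mJ_0\rangle\ge\frac{\Omega sr^2}{66\Gamma}.
\]
For $d\ge5$, inequality (\ref{bell1}) at $r=r_0$ bounds $s/p$ by a constant times $r_0^{m-2}$, that is, by a constant times $\varepsilon^{(d-4)/2}$. For $d=4$, inequality (\ref{bell2}) bounds $(s/p)\log(1/r_0)$ by a constant. These are the asserted bounds.

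If models are given only for finite sets of settings, take a finite net and assign to each vector the response of its nearest net point. These responses are jointly measurable. As the net is refined, the change in $t$ tends to zero uniformly. Hence Eq.~(\ref{av}) holds with errors tending uniformly to zero, and the same conclusion follows. The Proposition is proved.

We now apply it to PDC. Since $h\le1$, part (b) is empty unless $d\ge4$ and $\varepsilon$ is small, provided $C$ is large. Then $s$ is small too. Let $A$ and $B$ be the projectors onto $K^{-1}x$ and $K^{-1}y$. Then $\hat A=a|x\rangle\langle x|$ and $\hat B=b|y\rangle\langle y|$ with $a,b\asymp1$, so
\[
D=-M\log(1-sab\,t/M)\asymp st .
\]
Equations (\ref{p12}) and (\ref{singles}) give $p_{12}-p_1p_2\asymp st$ and $p_1p_2\lesssim p^2=s\varepsilon$. Thus (\ref{hyp}) holds with $\Gamma\lesssim1$, and part (b) follows.

\section{Discussion: Minimal counting rate and empirical tests}

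The most distinctive prediction of Ref.~\cite{CMRS} was a lower bound on the single counting rate. The Theorem gives the form of such a bound that holds for all local models. Fix a small heralding efficiency $h$, and recall that $p=h\varepsilon$. For $d\le3$ an exact model exists at arbitrarily low rates. For larger $d$, locality begins at
\begin{equation}
\log\frac h{p_{\min}}\asymp\frac1h\quad(d=4),\qquad p_{\min}\asymp h^{(d-2)/(d-4)}\quad(d\ge5).
\end{equation}
Without dark counts and for $d\ge5$, the source must emit of the order of $\eta^{2/(d-4)}$ pairs per window.

The Proposition is not tied to PDC. Take a maximally entangled pair of dimension $d\ge4$ mixed with a fraction $\varepsilon\le1/2$ of white noise, and rank-one tests of efficiency $\eta$. Then
\[
p_i=\eta/d,\qquad p_{12}=\eta^2\bigl[(1-\varepsilon)t/d+\varepsilon/d^2\bigr].
\]
So a Bell inequality is violated once $\eta$ exceeds a constant times $\theta_d(\varepsilon)$. This gives a noise-tolerant form of the dimension-four obstruction of Ref.~\cite{GSV}. For this state we claim only the violation, and no matching model.

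The Proposition also shows that part (a) cannot be extended to several counters per beam, even for polarization entanglement. Take $d=2$, $M=1$, $N_1=N_2=N\le1$ and $\nu=0$. With $\tau=N/(1+N)$ the state is
\[
(1-\tau)\sum_{n\ge0}\tau^{n/2}\sum_{j=0}^n|j,n-j\rangle|j,n-j\rangle .
\]
Divide each beam evenly among $k\ge3$ polarizers, each followed by a counter, and call it a count when all $k$ fire. This measurement commutes with the photon number, so different $n$ do not interfere, and $n<k$ does not contribute.

Let $e_1,\dots,e_k$ be the transmitted polarizations. On $k$ photons a count has the operator $(\eta/k)^k|\Psi\rangle\langle\Psi|$, where $|\Psi\rangle=\prod_i\hat a^\dagger(e_i)|0\rangle$. By compactness, the norm of $\Psi$ lies between positive constants depending on $k$. Every binary form is a product of linear forms, so $\Psi$ reaches every ray of the $(k+1)$-dimensional space of $k$ photons. This is Majorana's representation \cite{Majorana}. Label these rays by $x$ in one beam and by $y^*$ in the other. The term $n=k$ of $p_{12}$ is then $\eta^{2k}N^kt(x,y)$, within constant factors.

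For any $n$, a count requires $k$ photons to survive, which has probability at most $\binom nk\eta^k$, independently in the two beams. Hence $p_i=O(\eta^kN^k)$, and the terms $n>k$ add $O(\eta^{2k}N^{k+1})$ to $p_{12}$. So (\ref{hyp}) holds in dimension $k+1$, with $s=\eta^{2k}N^k$, $p=\eta^kN^k$, $\varepsilon=N$ and $\Gamma$ depending only on $k$. We conclude that there are constants $C_3,c_k>0$ such that no LHV model exists when
\begin{equation}
N<e^{-C_3/\eta^3}\quad(k=3),\qquad N<c_k\,\eta^{2k/(k-3)}\quad(k\ge4).
\end{equation}
Thus no positive efficiency is low enough to make all experiments with this source local at all intensities.

Our results have limits. The constants are not optimized, we have not estimated the number of settings, and the events in the last example are very rare. We therefore do not propose a practical test. The exact model covers passive optics with one counter per beam. The corresponding thresholds with many counters, or with local oscillators, remain undetermined.

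\section{Appendix}

\noindent{\em i) Inequality (\ref{bell1}): one coordinate.} Let $m=1$, and let $U,V$ be functions on $\C^2$ bounded by a Gaussian. Take the Fourier transform in the first argument, with kernel $e^{-i\operatorname{Re}(\chi z)}$. Then
\[
J_r(U,V)=\frac1{(2\pi)^2}\int d\chi\,e^{i\operatorname{Re}(\chi r)}\int du\,dv\,e^{-i\operatorname{Re}(\chi uv)}\,\hat U(\chi,u)\hat V(\chi,v).
\]
By Plancherel's theorem, the kernel $e^{-i\operatorname{Re}(\chi uv)}$ has norm $2\pi/|\chi|$ on $L^2(\C)$. Also $|e^{i\operatorname{Re}(\chi r)}-1|\le r|\chi|$. Hence
\begin{equation}\label{lin}
|J_r(U,V)-J_0(U,V)|\le2\pi r\,\|U\|\,\|V\| .
\end{equation}

Now let $U$ and $V$ be strictly positive, and define
\[
\alpha(z,u)=\frac{\int V(r-z-uv',v')\,dv'}{U(z,u)},\qquad
\beta(w,v)=\frac{\int U(r-w-u'v,u')\,du'}{V(w,v)} .
\]
Let $\Pi$ be the measure $UV\,dz\,du\,dv$ on the set $\zeta=r$. Its mass is $J_r=\int U^2\alpha=\int V^2\beta$. We claim that for every $\Lambda>0$
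\begin{equation}\label{one}
\Pi\{\alpha\beta>\Lambda\}\le2J_0+\frac{2\pi r}{\sqrt\Lambda}\,J_r .
\end{equation}

For $\sigma>0$ put $U_\sigma=U\alpha e^{-\sigma\alpha}$ and $V_\sigma=Ve^{-\sigma\Lambda/\beta}$. Both are bounded by a Gaussian. Direct integration gives
\[
\int_0^\infty U_\sigma V_\sigma\,d\sigma=UV\frac{\alpha\beta}{\alpha\beta+\Lambda},\quad
\int_0^\infty\|U_\sigma\|^2d\sigma=\frac{J_r}2,\quad
\int_0^\infty\|V_\sigma\|^2d\sigma=\frac{J_r}{2\Lambda}.
\]
The fraction in the first formula is at most $1$ everywhere, and exceeds $1/2$ where $\alpha\beta>\Lambda$. Therefore
\[
\int_0^\infty J_0(U_\sigma,V_\sigma)\,d\sigma\le J_0,\qquad
\int_0^\infty J_r(U_\sigma,V_\sigma)\,d\sigma\ge\tfrac12\Pi\{\alpha\beta>\Lambda\}.
\]
By Eq.~(\ref{lin}) and the Cauchy--Schwarz inequality, these two integrals differ by at most $\pi rJ_r/\sqrt\Lambda$. This proves (\ref{one}).

\medskip\noindent{\em ii) Inequality (\ref{bell1}): all coordinates.} We fix the earlier coordinates of one party and the later coordinates of the other. This device is familiar from communication lower bounds in the tradition of Ref.~\cite{Razborov}.

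Let $r>0$, the case $r=0$ being trivial. Adding to $f$ and $g$ a small Gaussian, removed at the end, we may assume that they are strictly positive and bounded by a Gaussian. Let $\Pi$ be the measure $fg\,dz\,du\,dv$ on $\zeta=r$. For $0\le i\le m$ define on this set
\begin{align*}
f_i&=\int f\bigl(z+(u_{>i}-u'_{>i})\cdot v_{>i},\ u_{\le i},\ u'_{>i}\bigr)\,du'_{>i},\\
g_i&=\int g\bigl(w+u_{\le i}\cdot(v_{\le i}-v'_{\le i}),\ v'_{\le i},\ v_{>i}\bigr)\,dv'_{\le i}.
\end{align*}
Then $f_m=f$ and $g_0=g$. Moreover, $g_m=\int g(r-z-u\cdot v',v')\,dv'$ depends only on $(z,u)$, and likewise $f_0$ depends only on $(w,v)$. Put
\[
Q_i=\frac{g_i\,f_{i-1}}{f_i\,g_{i-1}},\qquad\text{so that}\qquad\prod_{i=1}^mQ_i=\frac{g_mf_0}{fg}.
\]

Fix $i\ge1$ and the values of $(u_{<i},v_{>i})$. With $Z=z+u_{>i}\cdot v_{>i}$ and $W=w+u_{<i}\cdot v_{<i}$ we have $\zeta=Z+W+u_iv_i$. Apply step (i) to
\[
U(Z,u_i)=\int f(Z-u_{>i}\cdot v_{>i},u)\,du_{>i},\qquad
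V(W,v_i)=\int g(W-u_{<i}\cdot v_{<i},v)\,dv_{<i}.
\]
On $\zeta=r$ we have $U=f_i$, $V=g_{i-1}$, $\alpha=g_i/f_i$ and $\beta=f_{i-1}/g_{i-1}$. Thus $\alpha\beta=Q_i$.

The measure of step (i) is obtained from $\Pi$ by integrating out $u_{>i}$ and $v_{<i}$ at fixed $Z$. Integrating $J_r(U,V)$ and $J_0(U,V)$ over $(u_{<i},v_{>i})$ returns $J_r(f,g)$ and $J_0(f,g)$. With $\sqrt\Lambda=4\pi mr$, inequality (\ref{one}) therefore gives
\[
\Pi\{Q_i>\Lambda\}\le2J_0+\frac{J_r}{2m}.
\]

Where all $Q_i\le\Lambda$ we have $1\le\Lambda^{m/2}(f/g_m)^{1/2}(g/f_0)^{1/2}$. By the Cauchy--Schwarz inequality, this set has measure at most
\[
\Lambda^{m/2}\Bigl(\int\frac f{g_m}\,d\Pi\Bigr)^{1/2}\Bigl(\int\frac g{f_0}\,d\Pi\Bigr)^{1/2}=\Lambda^{m/2}\,\|f\|\,\|g\| .
\]
Adding the $m+1$ bounds, $J_r\le2mJ_0+\frac12J_r+(4\pi mr)^m\|f\|\,\|g\|$. This is (\ref{bell1}).

\medskip\noindent{\em iii) Inequality (\ref{bell2}).} Let $m=2$. By mollification and Fatou's lemma we may assume that $g$ is smooth. Put
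\[
G(z,u)=\int g(-z-u\cdot v,v)\,dv\ge0,\qquad\text{so that}\qquad J_r=\int f(z+r,u)\,G(z,u)\,dz\,du .
\]
Its transform in $z$ is $\hat G(\chi,u)=\int\hat g(-\chi,v)e^{i\operatorname{Re}(\chi u\cdot v)}dv$. On $L^2(\C^2)$ this kernel has norm $(2\pi/|\chi|)^2$. With primes denoting derivatives in $\operatorname{Re}z$, it follows that
\begin{equation}\label{G2}
\|G''\|\le4\pi^2\|g\| .
\end{equation}
A gain of two derivatives is also the basis of Ref.~\cite{GSV}. We make it quantitative by an estimate of Marcinkiewicz type \cite{Stein}.

Fix $\operatorname{Im}z$ and $u$, and write $x=\operatorname{Re}z$. The one-sided maximal function
\[
\phi^\star(x)=\sup_{\ell>0}\frac1\ell\int_x^{x+\ell}|\phi|
\]
satisfies $\|\phi^\star\|\le2\|\phi\|$ on the real line \cite{HL}. Where $G(x)>0$, let $\ell>0$ be the least number with $G(x+\ell)\le G(x)/4$. It exists because $G$ is continuous and has compact support on the line. Since $G\ge0$,
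\[
\tfrac12G(x)\le G(x)-2G(x+\ell)+G(x+2\ell)\le2\ell^2\,(G'')^\star(x).
\]
Integration by parts gives $\int_\ell^\infty f(x+r)\,r^{-3}dr\le3f^\star(x)/(2\ell^2)$. Consequently
\[
\int_0^\infty f(x+r)\,\bigl[G(x)-4G(x+r)\bigr]_+\frac{dr}{r^3}\le6\,f^\star(x)\,(G'')^\star(x),
\]
and this is trivially true where $G(x)=0$.

Finally, $J_r-4J_0$ is the integral of $f(x+r)[G(x)-4G(x+r)]$ over $x$, $\operatorname{Im}z$ and $u$. The left side of (\ref{bell2}) is therefore at most $24\|f\|\,\|G''\|$, and Eq.~(\ref{G2}) completes the proof.

\end{document}
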